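# Crossover to accelerated fronts in reaction-diffusion systems with weak anomalous diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Fisher-Kolmogorov fronts when transport is close to regular diffusion but includes rare Lévy flights of order $\alpha$ and intensity $\epsilon$, with or without tempering. We prove that, as $\epsilon\to0$, the solution is a nonlinear superposition of the diffusive front and an explicit tail. The approximation is uniform in space, in the tempering rate, and over all times. It determines the crossover time to the accelerated regime with an error that tends to zero. Without tempering this time is $L+\alpha\log(cL)+\log\alpha$, where $L=\log(1/\epsilon)$ and $c$ is the diffusive speed, and the distance from the diffusive solution grows along a logistic curve. The result also resolves, for exponential fronts in one dimension, the transition window left open by Coulon and Roquejoffre. With tempering rate $\lambda$ we obtain the corresponding crossover time and a terminal lag $(1+\alpha)\lambda^{-1}\log t$.

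## I. INTRODUCTION

A front that invades an unstable state is controlled by its leading edge, so a very small number of long displacements can change its motion completely. A basic model of this effect is

$$\partial_t\phi=\chi_d\,\partial_x^2\phi+\chi_f\,{}_{-\infty}D_x^\alpha\phi+\gamma\phi(1-\phi),\qquad 1<\alpha<2. \tag{1}$$

In Ref. [1], del-Castillo-Negrete found numerically that fronts of Eq. (1) first travel at the diffusive speed and then accelerate. The crossover time was fitted by $\gamma t_c\sim\log(1/\kappa)$, where $\kappa=(\chi_f/\gamma)(\gamma/\chi_d)^{\alpha/2}$.

For a fixed transport operator, much is known about long times. Acceleration was discovered in Refs. [2,3] and proved in Ref. [4]. Later work treats mixed operators [5], branching Lévy processes [6], and the position and tail of the accelerated front [7,8]. Tempered fronts were analyzed through the linearized equation in Refs. [1,9], and a discrete-time branching counterpart was treated rigorously in Ref. [10]. Dispersal on two scales has also been studied in ecology [11].

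Less is known about the crossover. The closest result is that of Coulon and Roquejoffre [12], for the fractional Laplacian of order $\alpha\to2$. With $\tau=-\log(1-\alpha/2)$, they proved that propagation is linear for $t<\tau$ and exponential for $t>C\tau$, and they left the interval $[\tau,C\tau]$ open. Hu [13] recently proved a lattice version, which leaves the same interval open.

Our goal is to describe the solution at all times, including this interval. For Eq. (1), we prove that the solution first differs from the purely diffusive one by $\theta\in(0,1)$ at the time $t_\theta$ given by

$$\gamma t_\theta=\log\frac1\kappa+\alpha\log\Big(c\log\frac1\kappa\Big)+\log|\Gamma(1-\alpha)|+\log\frac{\theta}{1-\theta}+o(1), \tag{2}$$

as $\kappa\to0$. Here $c$ is the diffusive front speed in units of $\sqrt{\gamma\chi_d}$. The second term diverges while the transition lasts a time of order one, so the leading logarithm alone does not locate the transition.

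Several ingredients come from earlier work. The limiting profiles are entire solutions of the kind constructed by Hamel and Nadirashvili [14]. Algebraic barriers with time-integrable errors appear in Refs. [8,15,16]. Fixed-time tail amplitudes were computed in Refs. [7,8], and the isolation of rare long jumps is used in Refs. [10,13]. What is new is a pair of bounds whose amplitudes agree for all later times, and their matching to the diffusive front.

Section II introduces the transport operators. Section III proves the approximation theorem and derives its consequences. Section IV contains the conclusions.

## II. ANOMALOUS DIFFUSION

### A. Transport model

In dimensionless variables, with $f(\phi)=\phi(1-\phi)$, we consider

$$\partial_t\phi=\mathcal L\phi+f(\phi),\qquad \phi(x,0)=\min(1,e^{-\nu x}). \tag{3}$$

The decay rate $\nu\in(0,\infty)$ is fixed, and

$$\mathcal L\phi=a\phi''-V\phi'+\int_{\mathbb R}\big[\phi(x-z)-\phi(x)+z\phi'(x)\big]\Pi(z)\,dz. \tag{4}$$

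The jump density is $\Pi(z)=\epsilon e^{-\lambda z}z^{-1-\alpha}$ for $z>0$, and $\Pi(z)=\rho\,\Pi(-z)$ for $z<0$.

Put $\mu=\min(\nu,1)$ and $L=\log(1/\epsilon)$. Fix $\alpha_0\in(1,2)$, $\lambda_0\in(0,\mu)$ and $C_0>0$. We call $\mathcal L$ *admissible* if $a\ge0$, $0\le\rho\le1$, $\alpha_0\le\alpha<2$, $0\le\lambda\le\lambda_0$, and

$$|V|+\Big|a+\frac12\int_{|z|\le1}z^2\Pi(z)\,dz-1\Big|\le C_0\epsilon. \tag{5}$$

Unless stated otherwise, $\epsilon$ is small, limits are taken as $\epsilon\to0$, and constants and error terms are uniform over admissible operators.

### B. Fractional and tempered fractional diffusion

The following three families satisfy Eq. (5).

(a) *Regular plus fractional diffusion.* Here $\alpha$ is fixed and

$$\mathcal L=\partial_x^2+\kappa\big[e^{-\lambda x}{}_{-\infty}D_x^\alpha e^{\lambda x}-\lambda^\alpha\big].$$

Thus $a=1$, $\rho=0$, $V=-\kappa\alpha\lambda^{\alpha-1}$ and $\epsilon=\kappa/\Gamma(-\alpha)$. The case $\lambda=0$ is Eq. (1).

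(b) *The fractional Laplacian with $\alpha\to2$.* Here $a=V=\lambda=0$, $\rho=1$, and

$$\epsilon=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)=(2-\alpha)\,[1+O(2-\alpha)].$$

(c) *Pure tempered diffusion with $\alpha\to2$.* Here $a=V=\rho=0$ and $\epsilon=1/\Gamma(-\alpha)$. This is the tempered operator of Ref. [1] in the frame that removes its mean drift.

### C. Comparison and continuity

Let $Y$ be the Lévy process for which $x-Y_t$ has generator $\mathcal L$. Let $W$ be Brownian motion with variance $2t$, and let $S_t$ be the solution map of $\partial_tu=\partial_x^2u+f(u)$.

Since $\alpha>1$, the solution of Eq. (3) is classical for $t>0$. It takes values in $[0,1]$ and is nonincreasing in $x$. We use two standard facts.

*Comparison* holds, and a nonnegative supersolution $\bar\phi$ needs to satisfy its inequality only where $\bar\phi<1$. Indeed, $\mathcal L\sqrt{1+x^2}$ is bounded, and $\bar\phi<1$ at any first contact between $\phi$ and $\bar\phi+\delta e^{Ct}\sqrt{1+x^2}$.

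*Finite-time continuity* also holds. If continuous data with values in $[0,1]$ converge locally uniformly to $h$ as $\epsilon\to0$, then the solutions converge locally uniformly to $S_th$. Indeed, Eq. (5) implies that $Y$ converges in law to $W$. Hence each Picard iterate of Duhamel's formula converges, and the iterates approximate the solution at a rate independent of $\mathcal L$. The same argument shows that $S_t$ is continuous under locally uniform convergence.

### D. Removal of the tempering

Define $\omega$ by $(\mathcal L+1)e^{-\lambda x}=\omega e^{-\lambda x}$, and put $V_\lambda=V+2a\lambda+\int z(e^{\lambda z}-1)\Pi\,dz$. Taylor expansion on $|z|\le1$ and Eq. (5) give

$$\omega=1+\lambda^2+O(\epsilon),\qquad V_\lambda=2\lambda+O(\epsilon).$$

Direct substitution shows that

$$(\mathcal L+1)(e^{-\lambda x}h)=e^{-\lambda x}\big(\omega h-V_\lambda h'+\mathcal Mh\big). \tag{6}$$

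Here $\mathcal M$ is the operator (4) with $V=0$ and with $\Pi$ replaced by $\tilde\Pi=e^{\lambda z}\Pi\le\epsilon|z|^{-1-\alpha}$. Equation (5) implies $\epsilon\le C(2-\alpha)$. Therefore, for $y\ge1$,

$$a+\int_{|z|\le y}z^2\tilde\Pi\,dz\le Cy^{2-\alpha},\qquad \int_{|z|>y}|z|\,\tilde\Pi\,dz\le Cy^{1-\alpha}. \tag{7}$$

For $\ell\ge1$, let $k_\ell(y)=(\ell^2+y^2)^{-(1+\alpha)/2}$. Then

$$k_\ell(y-z)\le(1+|z|/\ell)^3k_\ell(y),\qquad |\mathcal Mk_\ell|\le C\ell^{-\alpha}k_\ell. \tag{8}$$

The first bound follows from the triangle inequality. For the second, note that $|k_\ell^{(j)}|\le C\ell^{-j}k_\ell$ for $j=1,2$. The term $ak_\ell''$ and the jumps $|z|\le\ell$ are controlled by Taylor's formula and Eq. (7). For $|z|>\ell$, use Eq. (7) together with $\tilde\Pi\le Ck_\ell$ and $k_\ell*k_\ell\le C\ell^{-\alpha}k_\ell$. The last inequality holds because one of $|z|$ and $|y-z|$ is at least $|y|/2$.

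## III. FRONT PROPAGATION

### A. Standard diffusive case

Let $u(\cdot,t)=S_t\phi(\cdot,0)$ be the purely diffusive solution. Put $c=\mu+1/\mu$, and let $U$ be the decreasing traveling wave of speed $c$ with $U(0)=1/2$. It satisfies $U(\xi)\le Ce^{-\mu'\xi}$ for every $\mu'\in(0,\mu)$.

Bramson's theorem [17] provides a constant $m_0=m_0(\nu)$ such that, as $t\to\infty$,

$$\sup_\xi|u(m(t)+\xi,t)-U(\xi)|\to0,\qquad m(t)=ct-r\log(1+t)+m_0. \tag{9}$$

Here $r=0,\frac12,\frac32$ for $\nu<1$, $\nu=1$, $\nu>1$, respectively. Comparison gives

$$u\le e^{-\mu(x-ct)},\qquad 1-u\le e^{x+t},\qquad u(x-z,t)\le e^{\nu|z|}u(x,t). \tag{10}$$

Hence the probability measure $\pi_t(d\xi)=-\partial_\xi u(\xi,t)\,d\xi$ satisfies

$$\int(1+|\xi|)^3e^{\lambda\xi}\pi_t(d\xi)\le C(1+t)^3e^{\lambda ct}. \tag{11}$$

The difference between the growth rates $1+\lambda^2$ and $\lambda c$ is

$$g=1+\lambda^2-\lambda c=(\mu-\lambda)(\mu^{-1}-\lambda)\ \ge\ g_0:=(\mu-\lambda_0)^2.$$

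It follows that the amplitude

$$A=A(\lambda)=\int_0^\infty e^{-(1+\lambda^2)t}\int e^{\lambda\xi}\pi_t(d\xi)\,dt \tag{12}$$

is positive and continuous on $[0,\lambda_0]$. The time integral converges uniformly in $\lambda$, and $A(0)=1$.

We next define the superposition of a wave and an exponential tail. For $p\in[0,1]$ and $q\ge0$, put

$$P(x,t)=U\big(U^{-1}(p)+x-ct\big),\qquad Q(x,t)=q\,e^{(1+\lambda^2)t-\lambda x},$$

with $P\equiv p$ if $p$ is $0$ or $1$. Since $P+Q$ is a supersolution, the limit

$$\Psi_\lambda(p,q)=\lim_{T\to\infty}S_T\big[\min(1,P+Q)(\cdot,-T)\big](0) \tag{13}$$

exists and is approached from above. The function $\Psi_\lambda(P,Q)$ solves the standard Fisher-Kolmogorov equation for all real $t$. We set $\Psi_\lambda(p,\infty)=1$ and $\Phi_\lambda(q)=\Psi_\lambda(0,q)$.

**Lemma 1.**

(i) Let $G$ be continuous, with $0\le G(s)\le\min(1,s)$ and $G(s)/s\to\sigma$ as $s\to0$. Then

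$$\liminf_{T\to\infty}S_T\big[\max(P,G(Q))(\cdot,-T)\big](0)\ge\Psi_\lambda(p,q)-(1-\sigma)q.$$

(ii) $\Psi_\lambda(p,q)$ is continuous on $[0,\lambda_0]\times[0,1]\times[0,\infty]$, and strictly increasing in $q$ for $p<1$. Moreover, $\Phi_\lambda(q)\le q$ and

$$\max\{p,\Phi_\lambda(q)\}\le\Psi_\lambda(p,q)\le p+\Phi_\lambda(q). \tag{14}$$

*Proof.* (i) We may assume $p<1$. The data in Eq. (13) exceed the data in (i) by at most $\sqrt{PQ}+Q-G(Q)$. Since $f'\le1$, the difference of the solutions is bounded by the evolution of this quantity under $\partial_t=\partial_x^2+1$.

The term $\sqrt{PQ}$ contributes at most $Ce^{hT}$, where

$$h=1+\tfrac14(\mu'+\lambda)^2-\tfrac12(\mu'c+1+\lambda^2).$$

As $\mu'\to\mu$, $h\to-(\mu-\lambda)^2/4<0$, so this contribution vanishes in the limit.

By a Gaussian change of variables, the term $Q-G(Q)$ contributes

$$q\,\mathbb E\big[1-G(s_T)/s_T\big],\qquad s_T=qe^{-(1-\lambda^2)T+\lambda W_T}.$$

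Since $s_T\to0$ in probability, this tends to $(1-\sigma)q$.

(ii) Choose $\delta\in(0,\frac12]$ with $(1+\delta)\lambda_0^2\le1$, and let $F(s)=(1+s^{-\delta})^{-1/\delta}$. Then $F(Q)$ is a subsolution, because

$$(\partial_t-\partial_x^2)F(Q)=F(1-F^\delta)\big[1+(1+\delta)\lambda^2F^\delta\big]\le F(1-F^{2\delta})\le f(F).$$

With $G=F$, the expression in (i) therefore increases to $\Psi_\lambda(p,q)$. For finite $q$, $\Psi$ is thus both an increasing and a decreasing limit of continuous functions, so it is continuous. Continuity at $q=\infty$ follows from $\Psi\ge F(q)$.

The bounds follow from comparison, since a sum of solutions is a supersolution.

Finally, for $p<1$ and $q>0$, the inequalities $F(Q)\le\Psi_\lambda(P,Q)\le P+Q$ give $\Psi_\lambda(P,Q)\sim Q$ at $x=0$ as $t\to-\infty$. Different values of $q$ therefore give different ordered solutions, and the strong maximum principle makes the order strict. ∎

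In particular, $\Phi_0(q)=q/(1+q)$. For $\lambda>0$, $\Phi_\lambda(e^{-\lambda\xi})$ is the wave of speed $\lambda+1/\lambda$ with tail $e^{-\lambda\xi}$.

### B. Weakly nonlocal case

The tail produced by the long jumps is

$$b(x,t)=\epsilon A(\lambda)\,e^{\omega t}\int_x^\infty\frac{e^{-\lambda z}\,dz}{(1+|z-2\lambda t|)^{1+\alpha}}. \tag{15}$$

**Theorem.** Uniformly over admissible operators,

$$\lim_{\epsilon\to0}\ \sup_{t\ge0}\ \sup_{x\in\mathbb R}\ \Big|\phi(x,t)-\Psi_\lambda\big(u(x,t),b(x,t)\big)\Big|=0. \tag{16}$$

The proof has five steps.

#### 1. A barrier for the tail

Fix $\beta\in(1/\alpha_0,1)$. Put $T_*=L\log L$, $\ell(t)=\max(t,T_*)^\beta$, and

$$B(x,t)=\epsilon e^{\omega t}\int_x^\infty e^{-\lambda z}k_{\ell(t)}(z-V_\lambda t)\,dz.$$

In the region $\Omega=\{t\ge L/3,\ x\ge(1+\lambda_0)t\}$ we have $\ell=o(t)$ and $x-V_\lambda t\ge c_0t$, where $c_0=(1-\lambda_0)/2$. Hence

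$$AB/b\to1\quad\text{uniformly in }\Omega. \tag{17}$$

By Eq. (6),

$$(\partial_t-\mathcal L-1)B=\epsilon e^{\omega t}\int_x^\infty e^{-\lambda z}\big(\ell'\,\partial_\ell k_\ell-\mathcal Mk_\ell\big)(z-V_\lambda t)\,dz.$$

Let $c_1=c+g_0/2$. Using Eq. (8) and $|\partial_\ell k_\ell(y)|\le3\ell y^{-2}k_\ell(y)$, we obtain

$$(\partial_t-\mathcal L-1)B\ge-\vartheta(t)B\qquad\text{if }t<T_*\text{ or }x\ge c_1t, \tag{18}$$

where $\vartheta=C\ell^{-\alpha}+Ct^{2\beta-3}\mathbf 1_{t>T_*}$. The choice of $\beta$ gives $\int_0^\infty\vartheta\,dt\to0$. Since $\ell$ has a corner at $T_*$, comparison is applied separately before and after that time.

In the remaining region, $B$ and $b$ are large. Both decrease in $x$, and at $x=c_1t$ both exceed $C^{-1}\epsilon t^{-3}e^{(\omega-\lambda c_1)t}$. Since $1+\lambda^2-\lambda c_1\ge g_0/2$ and $L=o(T_*)$,

$$B,\ b\ge e^{g_0t/4}\qquad\text{if }t\ge T_*\text{ and }x\le c_1t. \tag{19}$$

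#### 2. Global bounds

We claim that, for some $\eta=O(\epsilon^{1/4})$ and all $x$ and $t$,

$$e^{-\eta(2+t)}u\le\phi\le e^{\eta(2+t)}u+(A+o(1))B. \tag{20}$$

Let $\hat u$ and $\hat\pi_t$ be the convolutions of $u$ and $\pi_t$ with a standard mollifier of width $\epsilon^{1/4}$. The last inequality in Eq. (10) also holds for $\hat u$. It implies

$$\hat u=[1+O(\epsilon^{1/4})]u,\qquad |\partial_x^j\hat u|\le C\epsilon^{(1-j)/4}\hat u\quad(j=1,2,3),$$

and

$$\partial_t\hat u-\partial_x^2\hat u=f(\hat u)+O(\epsilon^{1/4})\hat u.$$

Put $R=L/(2\nu)$ and $J(x,t)=\int_R^\infty\hat u(x-z,t)\Pi(z)\,dz$. We estimate $\mathcal L\hat u$ on three ranges of jumps:

- For $|z|\le1$, use Taylor's formula and Eq. (5).
- For $z<-1$, use $\hat u(x-z)\le\hat u(x)$.
- For $1<z\le R$, use $\hat u(x-z)\le\epsilon^{-1/2}\hat u(x)$.

This gives $\mathcal L\hat u=\partial_x^2\hat u+J+O(\epsilon^{1/2})\hat u$. We can therefore choose $\eta=C\epsilon^{1/4}$ so that $e^{-\eta}u\le\hat u\le e^\eta u$ and

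$$|\partial_t\hat u-\mathcal L\hat u-f(\hat u)+J|\le\eta\hat u. \tag{21}$$

Since $J\ge0$, the function $e^{-\eta(1+t)}\hat u$ is a subsolution. This proves the lower bound in Eq. (20).

For the upper bound, write

$$J(x,t)=\int\hat\pi_t(d\xi)\int_x^\infty\Pi(z-\xi)\,\mathbf 1_{z-\xi>R}\,dz.$$

For $y>R$ we have $y^{-1-\alpha}\le(1+\ell/R)^3k_\ell(y)$. With Eq. (8), this yields $e^{\eta(1+t)}J\le n(t)B$, where

$$n(t)=e^{\eta(1+t)-\omega t}\Big(1+\frac\ell R\Big)^3\int\Big(1+\frac{|\xi-V_\lambda t|}{\ell}\Big)^3e^{\lambda\xi}\,\hat\pi_t(d\xi).$$

By Eq. (11), $n(t)\le C(1+t)^6e^{-g_0t/2}$. For fixed $t$ we have $\ell\to\infty$ and $\ell/R\to0$. Dominated convergence therefore gives $\int_0^\infty n\,dt=A+o(1)$.

Now define

$$N(t)=e^{\int_0^t\vartheta}\Big(\frac1L+\int_0^tn\Big),\qquad \bar\phi=e^{\eta(1+t)}\hat u+N(t)B.$$

Then $N'-\vartheta N\ge n$ and $N\le A+o(1)$. By Eq. (19), the inequality (18) holds wherever $\bar\phi<1$. At such points, Eqs. (18) and (21) give

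$$\partial_t\bar\phi-\mathcal L\bar\phi\ge e^{\eta(1+t)}f(\hat u)+NB\ge f(\bar\phi).$$

Comparison proves the upper bound in Eq. (20).

#### 3. Formation of the tail

Let $A_{t_0}$ be the integral (12) restricted to $t\le t_0$. We claim that, for fixed $t_0$,

$$\phi(x,t_0)\ge(A_{t_0}-o(1))\,B(x,t_0)\qquad\text{uniformly for }x\ge c_0L/6. \tag{22}$$

Put $\bar\Pi(x)=\int_x^\infty\Pi$ and $I(x,s)=\int_1^\infty\phi(x-z,s)\Pi(z)\,dz$. Let $Y^\circ$ be $Y$ with its jumps $z>1$ deleted. The Feynman-Kac formula, with $I$ as a source, gives

$$\phi(x,t_0)\ge\int_0^{t_0}\mathbb E\Big[I(x-Y^\circ_{t_0-s},s)\exp\int_0^{t_0-s}\big(1-\bar\Pi(1)-\phi(x-Y^\circ_\tau,t_0-\tau)\big)d\tau\Big]ds.$$

By monotonicity of $\phi$,

$$I(y,s)\ge\int_{\xi<y-1}\bar\Pi(y-\xi)\,(-\partial_\xi\phi)(\xi,s)\,d\xi.$$

Take any sequence with $\epsilon\to0$, $x\to\infty$ and $\lambda$ convergent. Along it:

- $Y^\circ\to W$ in law, and we may realize this convergence almost surely, uniformly on $[0,t_0]$.
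- The terms $\bar\Pi(1)$ and $\phi$ in the exponent tend to zero, the latter by Eqs. (10) and (20).
- $-\partial_\xi\phi(\xi,s)\,d\xi\to\pi_s$ vaguely, by finite-time continuity.
- $\bar\Pi(x-\xi)/\bar\Pi(x)\to e^{\lambda\xi}$ locally uniformly in $\xi$.

Fatou's lemma then gives

$$\liminf\frac{\phi(x,t_0)}{\bar\Pi(x)}\ge\int_0^{t_0}e^{t_0-s}\,\mathbb E\big[e^{\lambda W_{t_0-s}}\big]\int e^{\lambda\xi}\pi_s(d\xi)\,ds=e^{(1+\lambda^2)t_0}A_{t_0}.$$

For $x\ge c_0L/6$ we have $\ell=o(x)$, and so $B(x,t_0)=(1+o(1))e^{\omega t_0}\bar\Pi(x)$. This proves Eq. (22).

#### 4. Persistence of the tail

We show that for each $\sigma\in(0,1)$ there is $K\ge1$ such that, for small $\epsilon$,

$$\phi\ge\sigma\,b\,e^{-Kb}\qquad\text{in }\Omega. \tag{23}$$

Choose $t_0$ so that $A_{t_0}\ge\sigma^{1/3}A$ for all $\lambda\le\lambda_0$. For $t\ge t_0$, let $\psi$ solve the equation in (3) with data $\min(\phi,AB)$ at time $t_0$. Then $\psi\le\phi$. By Eqs. (18) and (19), $Ae^{\int_0^t\vartheta}B$ is a supersolution wherever it is below one. Hence $\psi\le2AB$.

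Change measure with the density $e^{\lambda Y_s-(\omega-1)s}$, which is the Esscher transform [18]. Under the new law $\tilde{\mathbb P}$, the process $Z_s=Y_s-V_\lambda s$ is centered, with diffusivity $a$ and jump density $\tilde\Pi$. With $\tau=t-t_0$, the Feynman-Kac formula becomes

$$\psi(x,t)=\tilde{\mathbb E}\Big[e^{\omega\tau-\lambda Y_\tau}\,\psi(x-Y_\tau,t_0)\,e^{-\int_0^\tau\psi(x-Y_s,\,t-s)\,ds}\Big]. \tag{24}$$

Split $Z$ into two martingales at the jump size $y\ge1$. Doob's $L^2$ and $L^1$ inequalities, with Eq. (7), give

$$\tilde{\mathbb P}\Big(\sup_{s\le T}|Z_s|\ge y\Big)\le CTy^{-\alpha}.$$

Summing over dyadic time intervals, the event $\mathcal G=\{|Z_s|\le M+s^\beta\text{ for all }s\ge0\}$ fails with probability at most

$$CM^{-\alpha_0}+C\sum_{j\ge0}2^j(M+2^{j\beta})^{-\alpha_0}.$$

This tends to zero as $M\to\infty$, because $\alpha_0\beta>1$. Fix $M$ so that $\tilde{\mathbb P}(\mathcal G)\ge\sigma^{1/3}$.

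Let $(x,t)\in\Omega$ and $0\le s\le\tau$. On $\mathcal G$, both $Z_s$ and $\ell(t-s)$ are $o(t)$, while $x-V_\lambda t\ge c_0t$. Therefore, uniformly,

$$\begin{aligned}B(x-Y_s,t-s)&=\epsilon e^{\omega(t-s)+\lambda Y_s}\int_x^\infty e^{-\lambda z}k_{\ell(t-s)}(z-V_\lambda t-Z_s)\,dz\\&=(1+o(1))\,e^{-\omega s+\lambda Y_s}B(x,t).\end{aligned} \tag{25}$$

On $\mathcal G$ we also have $x-Y_\tau\ge c_0L/6$. By Eqs. (22) and (25), the product of the first two factors in Eq. (24) is at least $(A_{t_0}-o(1))B(x,t)$.

Since $\omega-\lambda V_\lambda=1-\lambda^2+O(\epsilon)$, the integral in the last factor is at most

$$3AB(x,t)\int_0^\infty e^{-(1-\lambda_0^2)s/2+M+s^\beta}ds\le K\,b(x,t).$$

Restricting the expectation to $\mathcal G$ and using Eq. (17) proves Eq. (23).

#### 5. Matching

By compactness and Lemma 1(ii), it suffices to consider sequences with $\epsilon_n\to0$, $\lambda_n\to\lambda$, $u(x_n,t_n)\to p$ and $b(x_n,t_n)\to q\in[0,\infty]$. We must show that $\phi(x_n,t_n)\to\Psi_\lambda(p,q)$. We pass to subsequences freely.

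Assume first that $q<\infty$. If $t_n\le T_*$, then $\eta t_n\to0$. If $t_n>T_*$, then Eq. (19) forces $x_n>c_1t_n$, so $e^{\eta(2+t)}u\to0$ near $(x_n,t_n)$ by Eq. (10). In both cases, Eq. (20) gives, on bounded neighborhoods of $(x_n,t_n)$,

$$u-o(1)\le\phi\le u+(A+o(1))B+o(1). \tag{26}$$

This settles the case $p=1$.

If $p<1$ and $t_n\le L/2$, then $x_n$ is bounded below by Eqs. (9) and (10). Hence $B,b\le C\epsilon e^{\omega L/2}\to0$. Thus $q=0$, and Eq. (26) gives $\phi(x_n,t_n)\to p=\Psi_\lambda(p,0)$.

If $p<1$ and $t_n>L/2$, then $x_n\ge m(t_n)-O(1)$, so bounded neighborhoods of $(x_n,t_n)$ eventually lie in $\Omega$. By Eqs. (9) and (15), locally uniformly,

$$u(x_n+x,t_n+t)\to P(x,t),\qquad b(x_n+x,t_n+t)\to Q(x,t).$$

Fix $T$ and $\sigma$, and let $G(s)=\sigma se^{-Ks}$. Equations (17), (23) and (26) give, locally uniformly in $x$,

$$\max(P,G(Q))(x,-T)-o(1)\le\phi(x_n+x,t_n-T)\le\min(1,P+Q)(x,-T)+o(1).$$

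Evolve these inequalities for a time $T$, using comparison and finite-time continuity. Then let $T\to\infty$. Equation (13) and Lemma 1(i) yield

$$\Psi_\lambda(p,q)-(1-\sigma)q\le\liminf\phi(x_n,t_n)\le\limsup\phi(x_n,t_n)\le\Psi_\lambda(p,q).$$

Letting $\sigma\to1$ completes the case $q<\infty$.

If $q=\infty$, fix $q'<\infty$ and choose $x_n'\ge x_n$ with $b(x_n',t_n)=q'$. Monotonicity in $x$ and the previous case give $\liminf\phi(x_n,t_n)\ge\Phi_\lambda(q')$. This tends to one as $q'\to\infty$. ∎

### C. Crossover time

From now on $\lambda\in[0,\lambda_0]$ and $\theta\in(0,1)$ are fixed. We define the crossover directly from the solution:

$$t_\theta=\inf\{t:\ \|\phi(\cdot,t)-u(\cdot,t)\|_\infty\ge\theta\}.$$

For $\lambda=0$, put

$$t_c=L+\alpha\log(cL)+\log\alpha. \tag{27}$$

For $\lambda>0$, put

$$t_c=\frac1g\Big[L+(1+\alpha-r\lambda)\log\frac Lg+\log\frac{\lambda(c-2\lambda)^{1+\alpha}e^{\lambda m_0}}{A(\lambda)}\Big]. \tag{28}$$

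**Corollary.** Locally uniformly in $(\xi,s)$,

$$\phi\big(m(t_c+s)+\xi,\ t_c+s\big)\to\Psi_\lambda\big(U(\xi),e^{gs-\lambda\xi}\big). \tag{29}$$

Locally uniformly in $s$,

$$\|(\phi-u)(\cdot,t_c+s)\|_\infty\to\Delta_\lambda(s):=\sup_\xi\big[\Psi_\lambda(U(\xi),e^{gs-\lambda\xi})-U(\xi)\big]. \tag{30}$$

The function $\Delta_\lambda$ is an increasing bijection from $\mathbb R$ to $(0,1)$, with $\Delta_0(s)=1/(1+e^{-s})$. Moreover,

$$t_\theta=t_c+\Delta_\lambda^{-1}(\theta)+o(1). \tag{31}$$

*Proof.* For $\lambda=0$ and $x\ge0$, we have $b=\epsilon e^t(1+x)^{-\alpha}/\alpha$. For $\lambda>0$, as $x-2\lambda t\to\infty$,

$$b=(1+o(1))\,\frac{\epsilon A}{\lambda}\,\frac{e^{\omega t-\lambda x}}{(x-2\lambda t)^{1+\alpha}}. \tag{32}$$

Substitution gives $b(m(t_c+s)+\xi,t_c+s)\to e^{gs-\lambda\xi}$ in both cases. The theorem and Eq. (9) then give Eq. (29).

To take the supremum, fix a large $\xi_0$. By Eq. (14),

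$$0\le\Psi_\lambda(u,b)-u\le\min\{1-u,\Phi_\lambda(b)\}.$$

For $\xi<-\xi_0$, this is at most $1-U(-\xi_0)+o(1)$. For $\xi>\xi_0$, it is at most $\Phi_\lambda(e^{gs-\lambda\xi_0})+o(1)$, and this bound exceeds the bracket in Eq. (30) at $\xi_0$ by at most $U(\xi_0)+o(1)$. Letting $\xi_0\to\infty$ proves Eq. (30).

For $\lambda=0$, Eq. (14) gives $\Delta_0(s)=\Phi_0(e^s)$. For $\lambda>0$, the bracket tends to zero as $\xi\to\pm\infty$, locally uniformly in $s$. The supremum is therefore attained, and $\Delta_\lambda$ is continuous and strictly increasing by Lemma 1(ii). Its limits are $0$ and $1$ by Eq. (14).

It remains to exclude an earlier crossover. For $x\le m(t)-\xi_0$, Eqs. (9) and (10) show that $1-u$ is small, uniformly in $t$, when $\xi_0$ is large. For $x\ge m(t)-\xi_0$ and $t\le t_c$,

$$b\le C\epsilon e^{gt}(1+t)^{r\lambda-j},$$

where $j=\alpha$ if $\lambda=0$, $j=1+\alpha$ if $\lambda>0$, and $C$ depends on $\lambda$ and $\xi_0$. This bound is log-convex in $t$. For fixed $s>0$, its maximum on $[0,t_c-s]$ is therefore at most $C(\epsilon+e^{-gs})$. Hence $t_\theta\ge t_c-O(1)$, and Eq. (31) follows from Eq. (30). ∎

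### D. Fractional diffusive case

Let $\lambda=0$. In family (a), $\epsilon=\kappa/\Gamma(-\alpha)$ and $\alpha\Gamma(-\alpha)=|\Gamma(1-\alpha)|$. Equations (27) and (31) then give Eq. (2).

For the fractional Laplacian, family (b), with $\nu\ge1$, they give

$$t_\theta=\log\frac1{2-\alpha}+2\log\log\frac1{2-\alpha}+\log\frac{8\theta}{1-\theta}+o(1). \tag{33}$$

The interval left open in Ref. [12], whose length diverges, is thus replaced by a time known to $o(1)$ and by the profile (29).

Let $x_\theta(t)=\sup\{x:\phi(x,t)\ge\theta\}$ be the Lagrangian front position. Uniformly for $t\ge L/2$,

$$x_\theta(t)=(1+o(1))\max\Big\{ct,\ \Big[\frac{(1-\theta)\,\epsilon e^t}{\alpha\theta}\Big]^{1/\alpha}\Big\}. \tag{34}$$

To see this, fix $\delta>0$ and apply Eqs. (14) and (16) at $1\pm\delta$ times the maximum. At the larger point, $u\to0$ and $\Phi_0(b)$ stays a fixed amount below $\theta$. At the smaller point, either $u\to1$ or $\Phi_0(b)$ stays a fixed amount above $\theta$.

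The two branches of Eq. (34) cross at $t_\theta+o(1)$. Each level therefore starts to accelerate at its own crossover time, and the low levels start first.

### E. Tempered fractional diffusive case

Let $\lambda>0$. By Eq. (28), tempering multiplies the leading term of the crossover time by $1/g$. For steep fronts, $\nu\ge1$, this factor is $(1-\lambda)^{-2}$.

The restriction $\lambda<\mu$ cannot be removed. If $\lambda\ge\mu$, then $e^{-\mu[x-(c+O(\epsilon))t]}$ is a supersolution, and the speed never exceeds $c+O(\epsilon)$.

To follow the front after the crossover, define $y(t)$ by $b(y,t)=\Phi_\lambda^{-1}(\theta)$. As $\epsilon\to0$ and $t-t_c\to\infty$, Eq. (32) gives $y-m(t)\to\infty$, so $u\to0$ near $y$. By the theorem,

$$\phi(y+\xi,t)\to\Phi_\lambda\big(\Phi_\lambda^{-1}(\theta)e^{-\lambda\xi}\big).$$

The limit is strictly decreasing in $\xi$, and hence $x_\theta=y+o(1)$.

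If also $t/L\to\infty$, then $y-2\lambda t\sim(\lambda^{-1}-\lambda)t$. Solving Eq. (32) for $y$ gives

$$\lambda x_\theta(t)=\omega t-(1+\alpha)\log t-L+\log\frac{A(\lambda)}{\lambda(\lambda^{-1}-\lambda)^{1+\alpha}\,\Phi_\lambda^{-1}(\theta)}+o(1). \tag{35}$$

Because the theorem is uniform in time, for each fixed, sufficiently small $\epsilon$,

$$x_\theta(t)=\frac\omega\lambda\,t-\frac{1+\alpha}{\lambda}\log t+O(1),\qquad t\to\infty. \tag{36}$$

In family (a), the terminal speed is $\lambda+(1-\kappa\lambda^\alpha)/\lambda$.

In family (c), returning to the original frame gives the terminal speed $(1-\lambda^\alpha)/\lambda$ found in Ref. [1]. The logarithmic coefficient, however, is $1+\alpha$, whereas the Lagrangian path of Ref. [1] gives $\alpha$. The linearized tail used there contains a factor $t$, and nonlinear saturation replaces that factor by the convergent integral (12). The coefficient $1+\alpha$ agrees with the one proved for branching random walks in Ref. [10].

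## IV. SUMMARY AND CONCLUSIONS

We have shown that a Fisher-Kolmogorov front with weak anomalous diffusion is described at all times by one formula, $\phi=\Psi_\lambda(u,b)+o(1)$. The diffusive front $u$ emits long jumps during an initial period of order one, and this fixes the amplitude $A(\lambda)$ of the tail $b$. The tail then grows until it overtakes the front. Since the approximation is uniform down to $\lambda=0$, it also covers weak tempering, where $b$ interpolates between algebraic and tempered decay.

The formula proves the logarithmic crossover law observed in Ref. [1] and supplies every further term that does not vanish. It gives the profile during the transition, the corresponding results for the fractional Laplacian of order close to two, and the terminal position of tempered fronts.

The analysis is restricted to one dimension, logistic kinetics, exponential initial fronts and $1<\alpha<2$. It does not cover the compactly supported data in higher dimensions considered in Refs. [12,13], and it gives no rate of convergence in Eq. (16).
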